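\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\begin{frontmatter}
\title{Optimal engineering of competing nonlinearities and soliton bandwidth in QPM structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far the competing nonlinearities of a quasi-phase-matching (QPM) grating can be engineered when \emph{every poling pattern} is allowed. For QPM frequency $K$, modulation frequency $\kappa$, and averaged quadratic nonlinearity $\eta$, we prove that the attainable induced cubic nonlinearities fill an interval with ends $(1-8/\pi^2)/K\pm\Gamma+O(1/K^2\Gamma)$, where $\Gamma=4(1-\pi^2\eta^2/4)^{3/2}/\pi^2\kappa$. The error is uniform in $\eta$ and in the ratio of the two periods. Within this error both ends are reached by \emph{explicit binary gratings} whose phase obeys Kepler's equation. An asymptotically sharp bound is also found for aperiodic gratings. Finally, in the cascading approximation, we find the largest uninterrupted bandwidth for soliton generation at high power, and a grating that attains it. This bandwidth grows linearly with the power, while that of the two-period phase-reversal grating stays bounded.
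\end{abstract}
\end{frontmatter}

In a quasi-phase-matching (QPM) crystal the sign of the quadratic susceptibility is set by a lithographic mask, so the nonlinearity becomes a function that the designer can choose (for reviews, see \cite{fejer92,hum07}). Phase-reversal sequences \cite{chou99} and continuous phase modulation \cite{asobe03} have been used to convert several wavelength channels in one waveguide, and gratings with a prescribed spectral response can be computed by convex optimization \cite{phillips13}. Very recently the best binary pattern for two-step frequency conversion was found, for an undepleted pump and slowly varying coupling factors \cite{fan26}.

Here we find the best patterns for controlling the nonlinearities felt by solitons.

The fundamental frequency (FF) and second harmonic (SH) beams in a quadratic medium can lock together into multicolor solitons \cite{buryak02}. In a QPM sample they feel an averaged quadratic nonlinearity from the phase-matched harmonic of the grating. They also feel Kerr-like terms induced by all the other harmonics \cite{clausen97}. The competition between the two reshapes the soliton families \cite{clausen97,corney01} and can be used for switching \cite{kobyakov98}.

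In an ordinary grating the induced terms are weak, and several ways to strengthen them have been proposed. Bang et al.\ \cite{bang99} modulated the domain length, and Corney and Bang \cite{corney01} added a dc part to the grating. Johansen, Carrasco, Torner, and Bang \cite{johansen02}, whose work is our starting point, treated the product of two square waves. They calculated its averaged nonlinearities and found that it generates solitons over a wider band of mismatches than the corresponding purely quadratic medium. Conforti \cite{conforti14} later summed all the harmonics of a square grating in the cascading regime. Each of these works evaluates a chosen family of gratings. To our knowledge it has remained open how large the cubic nonlinearity and the bandwidth can be at a given quadratic nonlinearity.

We answer this for \emph{arbitrary grating functions} and, in the case of the cubic nonlinearity, for \emph{any number of domains per modulation period}. The induced nonlinearity splits exactly into an area and a short-range correlation. Maximizing the area is Chaplygin's classical problem of the aircraft that must encircle the largest region in a steady wind \cite{akhiezer62}, which we treat by Hurwitz's Fourier method \cite{hurwitz01}. We then show that a nearly maximal area fixes the correlation, and we construct binary gratings that reach the resulting limit. Afterwards we remove the assumption of periodicity and optimize the bandwidth. The work is analytical, and all quoted numbers come from closed formulas.

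For type-I second-harmonic generation in a lossless slab waveguide, the FF and SH envelopes obey, in the units of \cite{johansen02},
\begin{align}
&i\frac{\partial E_1}{\partial z}+\frac12\frac{\partial^2E_1}{\partial x^2}+d(z)E_1^*E_2e^{-i\beta z}=0,\label{full1}\\
&i\frac{\partial E_2}{\partial z}+\frac14\frac{\partial^2E_2}{\partial x^2}+d(z)E_1^2e^{i\beta z}=0.\label{full2}
\end{align}
The grating function $d(z)$ may be any real measurable function with $|d|\le1$. We call it binary if $d=\pm1$. We write the mismatch as $\beta=K+\epsilon$, where $K>0$ is the QPM frequency in use and $\epsilon$ is the residual mismatch. The usual one-period grating has domain length $\Lambda=\pi/K$, and its quadratic and cubic coefficients are \cite{clausen97}
\begin{equation}
a=\frac2\pi,\qquad \gamma_1=\frac1K\Big(1-\frac8{\pi^2}\Big).
\end{equation}

We say that a grating has modulation period $L=2\pi/\kappa$ if
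\begin{equation}
f(z)\equiv d(z)e^{iKz}=\sum_qf_qe^{iq\kappa z}
\end{equation}
is $L$-periodic. Its QPM peaks then lie at $\beta=K-q\kappa$. Since $d$ is real, $M=L/\Lambda=2K/\kappa$ must be an integer, and $d(z+L)=(-1)^Md(z)$. Inside one period $d$ is free, so variable duty cycles and arbitrarily short domains are included. The phase-reversal grating of \cite{johansen02}, with frequencies $\kappa_1,\kappa_2$ and $K=\kappa_1+\kappa_2$, belongs to this class when $\kappa_1/\kappa_2$ is rational. For an integer ratio one may take $\kappa=2\kappa_2$.

Let $\av{\cdot}$ denote the mean over $z$. We choose the origin so that $f_0\ge0$, and let $F$ be the primitive of $f-f_0$ with zero mean. With $E_1=w$ and $E_2=ve^{i\epsilon z}$, the substitution
\begin{equation}
w\simeq w_0+iF^*w_0^*v_0,\qquad v\simeq v_0+iFw_0^2\label{ansatz}
\end{equation}
leads to the averaged equations of \cite{clausen97,johansen02},
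\begin{align}
&i\frac{\partial w_0}{\partial z}+\frac12\frac{\partial^2w_0}{\partial x^2}+\eta w_0^*v_0+\gamma(|w_0|^2-|v_0|^2)w_0=0,\label{av1}\\
&i\frac{\partial v_0}{\partial z}+\frac14\frac{\partial^2v_0}{\partial x^2}-\epsilon v_0+\eta w_0^2-2\gamma|w_0|^2v_0=0,\label{av2}
\end{align}
with the coefficients
\begin{equation}
\eta=f_0,\qquad \gamma=\sum_{q\ne0}\frac{|f_q|^2}{q\kappa}=\av{\im F^*F'}.\label{coef}
\end{equation}
For the phase-reversal grating this sum includes the mixed harmonics $k\kappa_1+l\kappa_2$, which the field expansion of \cite{johansen02} leaves out. The two results agree for $\kappa_1\to\infty$.

Since we shall optimize over all gratings, we first check by the standard averaging argument that the model is accurate uniformly in $d$. Let $\epsilon$ be bounded, and let a solution $V=(w_0,v_0)$ of (\ref{av1}-\ref{av2}) be bounded in the Sobolev space $H^5$ for $0\le z\le z_0$. The exact equations for $U=(w,v)$ read $U_z=i\mathcal HU+N_f(U)$, where $\mathcal H$ is the linear part and $N_c(U)=(ic^*w^*v,\,icw^2)$. Put $Q_c(U)=(c(|v|^2-|w|^2)w,\,-2c^*|w|^2v)$. The derivative of $N_f$ satisfies $N_f'(V)N_F(V)=Q_{f^*F}(V)$. Hence the approximation (\ref{ansatz}), which is $V+N_F(V)$, leaves the residual
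\begin{equation}
-Q_{f^*F+i\gamma}(V)+\big[N_F'(V)V_z-i\mathcal HN_F(V)\big]-N_f(N_F(V)).
\end{equation}
As $|f|\le1$ we have $F=O(1/\kappa)$, so the last term is $O(\kappa^{-2})$. In the other terms the scalar factors $F$ and $f^*F+i\gamma$ are periodic with zero mean, so their primitives are $O(\kappa^{-2})$. They multiply functions that are bounded in $H^3$ and have $z$-derivatives bounded in $H^1$. One integration by parts in Duhamel's formula therefore makes their contribution $O(\kappa^{-2})$ in $H^1$. Now $e^{i\mathcal Hz}$ is unitary on $H^1$, and $N_f$ is Lipschitz on bounded subsets of $H^1$, uniformly in $f$. By Gronwall's inequality, for large $\kappa$ the exact solution launched from (\ref{ansatz}) stays within $O(\kappa^{-2})$ of (\ref{ansatz}) up to $z_0$, with a constant independent of the grating.

We now ask which pairs $(\eta,\gamma)$ can occur. Define the envelope of the grating as the average of $f$ over one domain length,
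\begin{equation}
g(z)=\frac1\Lambda\int_{I_z}f(t)\,dt,\qquad I_z=[z-\Lambda/2,\,z+\Lambda/2].
\end{equation}
For every angle $\theta$,
\begin{equation}
\re\big(g(z)e^{-i\theta}\big)=\frac1\Lambda\int_{I_z}d(t)\cos(Kt-\theta)\,dt\le\frac1\Lambda\int_{I_z}|\cos(Kt-\theta)|\,dt=a.\label{window}
\end{equation}
Thus $|g|\le a$ and $\av g=\eta$. Let $\gamma_g$ be the sum in (\ref{coef}) with $f_q$ replaced by $g_q=f_q\,{\rm sinc}(q\kappa\Lambda/2)$, where ${\rm sinc}\,y=\sin y/y$. We use the elementary integral
\[
\frac{1-{\rm sinc}^2(\omega\Lambda/2)}{\omega}=\int_0^\Lambda(1-y/\Lambda)^2\sin\omega y\,dy
\]
and Parseval's relation $\sum_q|f_q|^2\sin q\kappa y=C(y)\sin Ky$, where $C(y)=\av{d(z)d(z+y)}$. They give the exact splitting
\begin{equation}
\gamma=\gamma_g+\int_0^\Lambda W(y)C(y)\,dy,\qquad W(y)=(1-y/\Lambda)^2\sin Ky\ge0.\label{split}
\end{equation}
Direct integration shows that
\begin{equation}
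\int_0^\Lambda W\,dy=\frac{1-a^2}K,\qquad\int_0^\Lambda W(y)\Big(1-\frac{2y}\Lambda\Big)dy=\gamma_1.\label{moments}
\end{equation}

Next we bound $\gamma_g$. For $0\le\eta<a$ we introduce
\begin{equation}
r=\frac\eta a,\qquad s=\sqrt{1-r^2},\qquad\Gamma=\frac{a^2s^3}\kappa,
\end{equation}
and, writing $g=a(X+iY)$,
\begin{equation}
p=1-rX>0,\qquad T=\frac{X-r+isY}p,\qquad\tau(z)=\frac\kappa{s^2}\int_0^zp\,dt.\label{Tdef}
\end{equation}
Because $\av p=s^2$, the variable $\tau$ increases by $2\pi$ per period. One verifies that $1+r\re T=s^2/p$ and
\begin{equation}
1-|T|^2=\frac{s^2}{p^2}\Big(1-\frac{|g|^2}{a^2}\Big),\qquad\frac ga=\Phi(T)\equiv\frac{r+\re T+is\im T}{1+r\re T}.\label{Phi}
\end{equation}
In particular $|T|\le1$. Let $A$ be the average of $F$ over $I_z$, so that $A'=g-\eta$, and put $Z=(\re A+is\im A)/a$. The curve $Z$ is closed and $dZ/d\tau=s^2T/\kappa$. Thus $T=\sum_{n\ne0}T_ne^{in\tau}$ with $\sum|T_n|^2\le1$, and
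\begin{equation}
\gamma_g=\av{\im A^*A'}=\frac{a^2}{sL}\oint\im(Z^*dZ)=\Gamma\sum_{n\ne0}\frac{|T_n|^2}n.\label{area}
\end{equation}
Hence $|\gamma_g|\le\Gamma$, which is Chaplygin's inequality for air speed $a$ and wind speed $\eta$. Since $|C|\le1$, (\ref{split}) and (\ref{moments}) give a first bound for every grating,
\begin{equation}
|\gamma|\le\Gamma+\frac{1-a^2}K.\label{first}
\end{equation}

To obtain the exact term of order $1/K$ we show that a grating with $|\gamma_g|$ near $\Gamma$ must look locally like a square wave. Fix a sign, and let $\Delta=1-|T_{\pm1}|$. From (\ref{area}),
\begin{equation}
\pm\gamma_g\le\Gamma\,\frac{1+|T_{\pm1}|^2}2\le\Gamma\Big(1-\frac\Delta2\Big).\label{deficit}
\end{equation}
Put $S=\exp(\pm i\tau+i\arg T_{\pm1})$ and define a continuous phase by $e^{i\theta(z)}=\Phi(S)$. The map $\Phi$ takes the unit circle monotonically onto itself, so $\theta$ is monotone and changes by $\pm2\pi$ per period. Formula (\ref{Phi}) gives
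\[
\delta(z)\equiv1-\frac{\re(ge^{-i\theta})}a=\frac{s^2(1-\re TS^*)}{(1+r\re T)(1+r\re S)}.
\]
Using $\kappa\,dz=(1+r\re T)\,d\tau$ and $s^2/(1+r\re S)\le2$ we find
\begin{equation}
\av\delta\le2\int_0^{2\pi}(1-\re TS^*)\frac{d\tau}{2\pi}=2\Delta.\label{delta}
\end{equation}

We compare $d$ with two binary gratings, one with frozen and one with running phase,
\begin{equation}
\sigma_z(t)=\sgn\cos[Kt-\theta(z)],\qquad d_\theta(t)=\sgn\cos[Kt-\theta(t)].\label{dtheta}
\end{equation}
Let $u(z)\in[0,2]$ be the mean of $|d-\sigma_z|$ over $I_z$. By (\ref{window}), $a\delta(z)$ is the mean of $|d-\sigma_z|\,|\cos[Kt-\theta(z)]|$ over $I_z$. At fixed $u$ this is smallest when $|d-\sigma_z|$ equals $2$ next to the zeros of the cosine and vanishes elsewhere. Therefore $\delta\ge4\sin^2(\pi u/8)\ge u^2/2$, and (\ref{delta}) gives $\av u\le2\sqrt\Delta$.

Now let $J$ be an interval of length $\Lambda$, and $\bar J$ the smallest interval containing $J$ and $z$. At $t\in J$ the gratings $d_\theta$ and $\sigma_z$ can differ only if $Kt\in\pi/2+\pi\mathbb Z+\theta(\bar J)$. This happens on a fraction of $J$ no larger than $|\theta(\bar J)|/\pi$. Take $J=I_z+y$ with $0\le y\le\Lambda$, so that $|\bar J|\le3\Lambda/2$. As $\theta$ is monotone, $\av{|\theta(\bar J)|}=\kappa|\bar J|$. The mean of $|d_\theta-\sigma_z|$ over $J$, averaged over $z$, is thus at most $2\kappa/K$ for $y=0$ and at most $3\kappa/K$ in general. The mean of $\sigma_z(t)\sigma_z(t+y)$ over $I_z$ is exactly $1-2y/\Lambda$. Consequently the correlation $C_\theta$ of $d_\theta$ satisfies
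\begin{equation}
|C_\theta(y)-(1-2y/\Lambda)|\le5\kappa/K,\label{Ctheta}
\end{equation}
while
\[
|C(y)-C_\theta(y)|\le2\av{|d-d_\theta|}\le4\sqrt\Delta+4\kappa/K.
\]
Inserting these estimates and (\ref{deficit}) into (\ref{split}) we obtain
\[
\pm(\gamma-\gamma_1)\le\Gamma-\frac{\Gamma\Delta}2+\frac{1-a^2}K\Big(4\sqrt\Delta+\frac{9\kappa}K\Big).
\]
We maximize over $\Delta$ and use $\kappa\le a^2/\Gamma$. The right-hand side is then at most $\Gamma+(1-a^2)(8+a^2)/K^2\Gamma$, and $(1-a^2)(8+a^2)=4.998\ldots$ Hence \emph{every grating with modulation frequency $\kappa$ and quadratic nonlinearity $\eta<a$ satisfies}
\begin{equation}
|\gamma-\gamma_1|\le\Gamma+\frac5{K^2\Gamma}.\label{main}
\end{equation}
No assumption on the size of $M$ or on the smoothness of the modulation has been made.

The derivation also tells us which grating to use. Equality in $\gamma_g\le\Gamma$ requires $T=e^{i\tau}$ up to a constant phase. This suggests the binary gratings
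\begin{equation}
d_\pm(z)=\sgn\cos[Kz\mp\theta(z)],\label{kepler1}
\end{equation}
where $e^{i\theta}=\Phi(e^{i\varphi})$ is given by
\begin{equation}
\kappa z=\varphi+r\sin\varphi,\qquad\tan\frac\theta2=\sqrt{\frac{1-r}{1+r}}\,\tan\frac\varphi2.\label{kepler2}
\end{equation}
The first relation is Kepler's equation, and $\theta$ is the polar angle, measured from aphelion, on an orbit of eccentricity $r$. With $p_*=1-r\cos\theta$ one has
\begin{equation}
\varphi'=\frac{\kappa p_*}{s^2},\quad\theta'=\frac{\kappa p_*^2}{s^3},\quad\av{e^{i\theta}}=r,\quad\av{p_*^2}=s^3,\quad\frac{s^2}2\le p_*\le2.\label{orbit}
\end{equation}
These relations, like (\ref{Tdef}-\ref{area}), hold for all $-1<r<1$.

We now verify that $d_+$ reaches the limit. The proof for $d_-$ is the same with $T_1$ replaced by $T_{-1}$. Let $\mu=1/K\Gamma$ be small, which means that the enhancement over the one-period grating is large. All constants in the following estimates are absolute. By (\ref{orbit}), $\Lambda\theta'=\pi a^2\mu p_*^2$ and $\Lambda|p_*'|/p_*=O(\mu)$, so $|\theta(I_z)|=O(\mu p_*^2)$. Thus $d_+$ differs from $\sigma_z$ on a fraction $O(\mu p_*^2)$ of $I_z$, and there $|\cos[Kt-\theta(z)]|=O(\mu p_*^2)$. With (\ref{window}) this yields
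\begin{equation}
g=ae^{i\theta}+O(\mu p_*^2),\qquad a-|g|=O(\mu^2p_*^4).\label{gclose}
\end{equation}
Since $d_+$ is even, its actual quadratic coefficient $a\hat r$ is real. By (\ref{orbit}) and (\ref{gclose}), $\hat r=r+O(\mu s^3)$. The corresponding values of $s$ and $\Gamma$ are $\hat s=s+O(\mu s^2)$ and $\hat\Gamma=\Gamma[1+O(\mu)]$.

Form $p$, $T$, and $\tau$ from (\ref{Tdef}) with the actual values $\hat r,\hat s$. Because $s^2\le2p_*$, we get $p=p_*[1+O(\mu)]$, $T=e^{i\varphi}+O(\mu)$, and $\tau=\varphi+O(\mu)$ over one period. Hence $\sum_{n\ne1}|T_n|^2=O(\mu^2)$. Moreover (\ref{Phi}) and (\ref{gclose}) give $1-|T|^2=O(\mu^2)$, so that
\[
1\ge\sum_n\frac{|T_n|^2}n\ge\sum_n|T_n|^2-2\sum_{n\ne1}|T_n|^2=1-O(\mu^2).
\]
By (\ref{Ctheta}) the integral in (\ref{split}) is $\gamma_1+O(\kappa/K^2)$. Therefore $\gamma=\gamma_1+\hat\Gamma+O(1/K^2\hat\Gamma)$. Finally, $\hat r$ depends continuously on $r$. By the intermediate value theorem, a shift of $r$ by $O(\mu s^3)$ makes $a\hat r$ exactly equal to the prescribed $\eta$.

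The gratings with given $K$, $\kappa$, and $\eta$ form a convex set on which $\gamma$ is continuous. We have thus reached our main result. \emph{For every $M$ and every $0\le\eta<2/\pi$, the attainable cubic nonlinearities fill an interval with ends}
\begin{equation}
\gamma_\pm=\frac1K\Big(1-\frac8{\pi^2}\Big)\pm\frac4{\pi^2\kappa}\Big(1-\frac{\pi^2\eta^2}4\Big)^{3/2}+O\Big(\frac1{K^2\Gamma}\Big),\label{ends}
\end{equation}
\emph{where the constant in the error term is absolute. Once $K\Gamma$ exceeds an absolute constant, the binary gratings (\ref{kepler1}) reach both ends within this error.} For smaller $K\Gamma$, (\ref{ends}) follows directly from (\ref{first}). In the limit $M\to\infty$ the attainable region is simply
\begin{equation}
(\eta/a)^2+(\kappa|\gamma|/a^2)^{2/3}\le1.
\end{equation}

Let us compare with the phase-reversal grating for $\kappa_1\to\infty$. Its envelope is $g=a\,\sgn(\cos\kappa_2z)e^{i\kappa_2z}$, which gives $r=2/\pi$ and $\gamma=a^2(1-8/\pi^2)/\kappa_2=0.189\,a^2/\kappa_2$ \cite{johansen02}. At the same $\eta$ the Kepler grating gives $0.459\,a^2/\kappa$. This is $2.42$ times more if $L$ equals the period $2\pi/\kappa_2$ of the secondary grating. It is $1.21$ times more if we demand instead the same spacing $2\kappa_2$ between QPM peaks. The gain needs no narrow domains. The walls of $d_+$ lie at $Kz-\theta\in\pi/2+\pi\mathbb Z$, and $0<\theta'\le\kappa(1+r)^2/s^3$. For $K=1001$, a value typical of lithium niobate \cite{johansen02}, with $\kappa=26$ and $r=2/\pi$, all domain lengths lie between $\Lambda$ and $1.18\Lambda$.

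One may wonder whether incommensurate or aperiodic gratings can do better. They have no period to hold fixed, but by (\ref{ansatz}) the excursions of $F$ set the size of the ripple on the fields, which must be small for averaging to apply. Consider therefore any grating for which $F=\int_0^z(f-\eta)\,dt$ stays in some disc of radius $R$, with $0\le\eta<a$, and for which the long-distance mean $\gamma=\av{\im F^*F'}$ exists. Let $h$ be the Cheeger constant of the ellipse with semiaxes $1$ and $s$, i.e., the least ratio of perimeter to area among its subsets.

Suppose first that $f$ is periodic. The local average $A$ stays in the same disc as $F$, so $Z$ lies in an ellipse with Cheeger constant $ha/R$. The length of $Z$ is $\int_0^Lp|T|\,dz\le s^2L$. The winding number of $Z$, as a function on the plane, vanishes outside the ellipse, and its total variation is at most this length. Its integral is $\frac12\oint\im(Z^*dZ)$. Applying the definition of $h$ to its level sets and summing by the coarea formula, we find $|\oint\im(Z^*dZ)|\le2s^2LR/ha$. Then (\ref{split}) and (\ref{area}) give
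\begin{equation}
|\gamma|\le\frac{2asR}h+\frac{1-a^2}K.\label{cheeger}
\end{equation}
In the general case the bounded sequence $F(j\Lambda)$ has an accumulation point. For any $\nu>0$ there are thus a multiple $z_1$ of $\Lambda$ and arbitrarily large multiples $z_2$ with $|F(z_2)-F(z_1)|<\nu$. Repeating the piece of $f$ on $[z_1,z_2]$ gives a periodic grating. On that piece this changes $F$ by at most $\nu$, and $\eta$ and $F'$ by at most $\nu/(z_2-z_1)$. We let $z_2\to\infty$ and then $\nu\to0$. Since $h$ is continuous in $s$, \emph{the bound (\ref{cheeger}) holds with no periodicity at all}.

The factor $2as/h$ cannot be lowered. For a convex planar domain the least ratio is attained by a convex union of discs of radius $1/h$ \cite{kawohl06}. Let $T(\tau)$ be the unit tangent of its boundary, with $\tau\in[0,2\pi]$ proportional to arc length. The relations $e^{i\theta}=\Phi(T)$ and $\kappa\,dz=(1+r\re T)\,d\tau$ define a monotone phase with $\theta'=O(\kappa)$ and $\av{e^{i\theta}}=r$. For the envelope $ae^{i\theta}$ the above estimates of length and area are equalities. The binary grating $d_\theta$ has $g=ae^{i\theta}+O(1/M)$ and $F-A=O(\Lambda)$, while $R$ is of order $M\Lambda$. So the ratio of the two sides of (\ref{cheeger}) tends to one as $M\to\infty$.

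A convex domain is its own minimizer exactly when its maximal curvature times its area does not exceed its perimeter \cite{kawohl06}. Hence $h=4\mathrm E(r)/\pi s$ whenever $4s\mathrm E(r)\ge\pi$, where $\mathrm E(r)$ is the complete elliptic integral of the second kind with modulus $r$. This covers $r=2/\pi$, where the optimum is $\gamma=0.669\,aR$. For the phase-reversal envelope $\im F$ varies by $a/\kappa_2$, so $R\ge a/2\kappa_2$ and $\gamma\le0.379\,aR$. At equal ripple and equal $\eta$ the gain is therefore at least $1.76$.

We turn now to the excitation of solitons by an FF beam $\sqrt{P/2}\,{\rm sech}\,x$ of power $P$, without SH seed. As in \cite{johansen02}, we measure the bandwidth by the limiting nonlinear Schr\"odinger equation. Eliminating the SH with all harmonics retained \cite{conforti14} gives
\begin{equation}
i\frac{\partial w}{\partial z}+\frac12\frac{\partial^2w}{\partial x^2}+G|w|^2w=0,\qquad G(\epsilon)=\sum_q\frac{|f_q|^2}{\epsilon+q\kappa}.\label{nls}
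\end{equation}
The input contains a soliton exactly when $G>1/2P$ \cite{satsuma74}. The statements below are proved for this criterion. For the full system (\ref{full1}-\ref{full2}) they are cascading estimates, meant for mismatches away from the peaks. The estimate of \cite{johansen02} amounts to $G\simeq\eta^2/\epsilon+\gamma$, which increases with $\gamma$ and is thus largest at $\gamma_+$. That form requires $\epsilon\ll\kappa$, so to treat wide bands we keep the whole sum.

We work in the limit $M\to\infty$ at fixed $\kappa$, with $0<r<1$. Then $f_q-g_q\to0$ for each $q$, and the tails of the sum in (\ref{nls}) are uniformly small. We may therefore replace $f$ by a limiting envelope $ab(z)$, where $b=\sum b_qe^{iq\kappa z}$, $|b|\le1$, and $b_0=r$. The criterion becomes
\begin{equation}
\sum_q\frac{|b_q|^2}{\epsilon+q\kappa}>\frac1{B_0},\qquad B_0=2a^2P.\label{crit}
\end{equation}
We define the bandwidth $B$ as the largest number such that (\ref{crit}) holds on all of $0<\epsilon<B$. A homogeneous medium with the same $\eta$ has $B=r^2B_0$.

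If $b_{-j}\ne0$ for some $j\ge1$, the sum tends to $-\infty$ as $\epsilon$ rises to $j\kappa$, and so $B<j\kappa$. For the phase-reversal grating this means $B<2\kappa_2$ \emph{at every power}, although separate bands reopen beyond the next peak. For any grating it means that the terms with $q<0$ are never positive inside the band. Hence
\begin{equation}
\frac1{B_0}\le\sum_{q\ge0}\frac{|b_q|^2}{B+q\kappa}\le\frac{r^2}B+\frac{s^2}{B+\kappa}.\label{edge}
\end{equation}
Let $\mathcal B(\xi)$ be the positive root of $r^2/\mathcal B+s^2/(\mathcal B+\xi)=1/B_0$. Then every grating has $B\le\mathcal B(\kappa)<B_0$.

A wide band thus calls for an envelope of full modulus with sidebands on one side only. The simplest is the Blaschke factor
\begin{equation}
b=e^{i\theta}=\frac{r+e^{i\kappa z}}{1+re^{i\kappa z}},\qquad\tan\frac\theta2=\frac{1-r}{1+r}\tan\frac{\kappa z}2,\label{ssb}
\end{equation}
which is realized by the binary grating $d_\theta$. Here $b_q=s^2(-r)^{q-1}$ for $q\ge1$ and $b_q=0$ for $q<0$, so that $\sum_{q\ge1}|b_q|^2=s^2$ and $\sum q|b_q|^2=1$. Applying Jensen's inequality twice, we find that the sum in (\ref{crit}) is at least
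\[
\frac{r^2}\epsilon+\frac{s^2}{\epsilon+\kappa/s^2}\ge\frac1{\epsilon+\kappa}.
\]
This single-sideband grating therefore has
\begin{equation}
B\ge\mathcal B(\kappa/s^2)\ge B_0-\kappa.\label{Blow}
\end{equation}

At high power even the loss $\kappa$ in (\ref{Blow}) is unavoidable. Multiplying the first inequality in (\ref{edge}) by $BB_0$ and using $B<B_0$ we get
\begin{equation}
B_0-B\ge B_0\Big(1-\sum_{q\ge0}|b_q|^2\Big)+\kappa\sum_{q\ge1}\frac{q|b_q|^2}{1+q\kappa/B_0}.\label{loss}
\end{equation}
Suppose that $B_0-B\le c\kappa$ with $c<1$ along a sequence of envelopes with fixed $r$ and $B_0/\kappa\to\infty$. By (\ref{loss}), $\sum_{q\ge0}|b_q|^2\to1$, and $\sum_{q\ge n}|b_q|^2\le c(1/n+\kappa/B_0)$ for all $n\ge1$. As functions of $\kappa z$, a subsequence then converges in mean square. The limit $b$ has no negative harmonics, and it satisfies $|b|=1$, $b_0=r$, and, by Fatou's lemma, $\sum q|b_q|^2\le c$. This contradicts a classical property of such functions, whose proof is short. The function $k=1-rb$ is nonzero and has no negative harmonics, while $b^*k=b^*-r$ has only negative ones. By the Cauchy--Schwarz inequality,
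\[
\av{|k|^2}=\av{|b^*k|^2}=\sum_{j\ge1}\Big|\sum_{l\ge0}b^*_{l+j}k_l\Big|^2\le\av{|k|^2}\sum_{q\ge1}q|b_q|^2,
\]
so $\sum q|b_q|^2\ge1$. We conclude that \emph{for every fixed $0<\eta<2/\pi$ the largest bandwidth is}
\begin{equation}
B_{\max}=\frac{8P}{\pi^2}-\kappa+o(\kappa),\qquad P/\kappa\to\infty,\label{Bmax}
\end{equation}
\emph{and the grating (\ref{ssb}) attains it to this accuracy.} Thus $\eta$ can be lowered at will while all but $\kappa$ of the bandwidth $B_0$ of the unmodulated grating is kept.

The improvement is already sizeable at the values $P=50$, $\kappa_2=13$, $\eta=4/\pi^2$ considered in \cite{johansen02}. The homogeneous medium has $B=16.4$. For the phase-reversal envelope the sum of \cite{conforti14} gives $G=a^2(1-\tan y/y)/(\kappa_2+\epsilon)$ with $y=\pi(\kappa_2+\epsilon)/2\kappa_2$. Thus $G(19)=0.0098<1/2P$, and $B<19$. With the same peak spacing, $\kappa=26$, the grating (\ref{ssb}) has $B>25.2$, and no grating can exceed $\mathcal B(26)<29.2$. Little is paid for this in cubic nonlinearity. The envelope (\ref{ssb}) has $\gamma=a^2s^4\ln(1/s^2)/r^2\kappa$, which at $r=2/\pi$ is $98.9\%$ of $\Gamma$. We note that at finite $M$ the suppressed peaks are small but need not vanish. They may cut narrow notches in the band, which close as $M\to\infty$.

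In conclusion, we have determined the range of competing nonlinearities that QPM can produce, with an error that is uniform over all patterns and all ratios of the two periods. The focusing and defocusing extremes are reached by binary gratings whose phase follows a Kepler orbit. When periodicity is dropped, the limit at a given ripple is set by the Cheeger constant of an ellipse, and periodic gratings already approach it. In the cascading approximation, a single-sideband grating removes the ceiling that the neighboring peak places on the bandwidth of the phase-reversal grating, and at high power it is optimal up to $o(\kappa)$.

\end{document}
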